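\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\d}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\TF}{t_{\mathsf f}}
\newcommand{\muR}{\mu_{\mathsf R}}
\newcommand{\by}{\mathbf y}
\newcommand{\bj}{\mathbf j}
\newcommand{\bh}{\boldsymbol\eta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\keywords{large deviations, entropy, loss network, relay, alternative routing}

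\begin{document}
\title{Large deviations for spatial relay networks with arbitrary non-idling routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a high-density large deviation principle in the $\tau$-topology for the users that are rejected by a spatial relay network. A user may probe several relays, occupy several of them at once and choose its route according to the current traffic. The routing policy is arbitrary, provided that no user is rejected while one of its routes is available. Relays have any finite capacity, and the joint law of location, start time and end time is arbitrary. This extends a theorem of Hirsch and Jahnel, in which every user contacts a single relay of capacity one. For their model we also show that the rate function is convex and compute its Legendre transform from a linear Volterra equation. If users may be rejected although a route is available, then the large deviation principle can fail.
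\end{abstract}

\maketitle

\section{Introduction and main results}
In a loss network, a call that finds no free capacity is discarded, see~\cite{Ke}. For the dynamics of large star-shaped loss networks, Graham and M\'el\'eard obtained a large deviation upper bound~\cite{GM1} and, for links of capacity one, a full large deviation principle (LDP)~\cite{GM2}. General capacities are treated at equilibrium in~\cite{GO}. Sample-path LDPs are also known for mean-field networks described by a Markov process with finitely many states per link~\cite{DRW,Pu}. In particular, the framework of Dupuis, Ramanan and Wu~\cite{DRW} includes alternative routing when links are released after independent exponential times.

\medskip
A spatial version of the problem was introduced by Hirsch, Jahnel and Patterson~\cite{HJP}, for transmitters that never release their relay. The work closest to the present one is due to Hirsch and Jahnel~\cite{HJ}, who allow random end times and prove an LDP in the $\tau$-topology for the rejected transmitters. They assume that locations and times are independent and absolutely continuous, that relays have capacity one, and that each transmitter contacts exactly one relay. By the last assumption and Poisson thinning, different relays evolve independently.

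\medskip
Here, we remove all of these assumptions. The substantial step is the last one, because retrials, multi-hop connections and alternative routing make the relays interact. For interacting systems with vanishing jump rates, a change to $o(\la)$ out of $\la$ particles can have a macroscopic effect at a finite exponential cost~\cite{AAPR}. This obstructs exponential approximations such as those used in~\cite{HJP,HJ}. Moreover, on infinite state spaces the natural entropy functional need not be the true rate function, as Heydecker showed for the Kac model~\cite{He}. We prove that in relay networks it is the true rate function for every policy that does not reject transmitters needlessly.

\medskip
We now describe the model. Let $W$ be a compact metric space. The relays have deterministic positions $Y_1,\dots,Y_{n_\la}\in W$, which may depend on $\la$, and
$$l_\la=\la^{-1}\sum_{j\le n_\la}\de_{Y_j}$$
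tends weakly to a probability measure $\muR$ as $\la\uparrow\infty$. A transmitter has a \emph{type}
$$z=(s,t,x)\in Z=\{(s,t):\,0\le s<t\le \TF\}\times X,$$
where $s$ and $t$ are its start and end times and $X$ is a standard Borel space. The variable $x$ contains the location and any further attributes. Let $\mu\neq0$ be an arbitrary finite measure on $Z$, fix integers $m,c\ge1$ and put $[m]=\{1,\dots,m\}$.

A \emph{request} is a pair $(z,\bj)$, where $\bj=(j_1,\dots,j_m)$ lists the $m$ distinct relays probed by the transmitter. The requests form a Poisson point process which, for each $\bj$, has intensity
$$\la^{1-m}k_\la(z,Y_{j_1},\dots,Y_{j_m})\,\mu(\d z).$$
Throughout, we make the following assumption on the kernel.
\begin{enumerate}
\item[(K)] The functions $k_\la,k:Z\times W^m\to[0,k_\infty]$ are measurable, $k_\infty<\infty$, and for $\mu\otimes\muR^{\otimes m}$-almost every $(z,\by)$ we have $k_\la(z,\by')\to k(z,\by)$ as $\la\uparrow\infty$ and $\by'\to\by$.
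\end{enumerate}

The type determines, in a measurable way, a \emph{demand} $b(z)$ and \emph{thresholds} $r_1(z),\dots,r_m(z)$, all in $\{1,\dots,c\}$. It also determines a non-empty family $\cA(z)$ of \emph{routes}. These are non-empty subsets of $[m]$, none of which contains another.

Requests are processed in the order of their start times, with ties broken uniformly at random. When $(z,\bj)$ is processed, the \emph{active} transmitters of a relay are those that it has accepted earlier and whose end time is at least $s$. Their total demand is the \emph{load} of the relay. The index $i\in[m]$ is \emph{saturated} if the load of relay $j_i$ is at least $r_i(z)$, and a route is \emph{available} if it contains no saturated index. Thus $r_i=c-b+1$ describes a relay of capacity $c$, and smaller thresholds describe trunk reservation.

A \emph{policy} $\pi$ is a measurable function of $z$ and of the $m$ lists of active types at the probed relays. It returns either an available route $A$, in which case all relays $j_i$, $i\in A$, accept the transmitter, or the empty set, in which case the transmitter is \emph{frustrated}. The policy is \emph{non-idling} if it returns the empty set only when no route is available. As in~\cite{HJ}, the main object of interest is
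$$\Gamma^\la=\la^{-1}\sum_{(z,\bj)\text{ frustrated}}\de_z.$$
The following networks are included.
\begin{enumerate}
\item The model of~\cite{HJ} has $m=c=1$, $X=W$ and $k_\la(z,y)=\kappa(x,y)/\int\kappa(x,\cdot)\,\d l_\la$. There, $\kappa$ is bounded and almost everywhere continuous, and for each $x$ it is positive and continuous at some $(x,y)$ with $y$ in the support of $\muR$. The denominator converges for almost every $x$ and, by compactness, is bounded away from zero for large $\la$. Hence (K) holds.
\item If the routes are the singletons, then the transmitter needs one out of $m$ relays. It may take the first available one, the least loaded one, the most loaded one, or base its choice on the residual times and locations of the active transmitters.
\item The single route $[m]$ describes a multi-hop connection. For constant $k_\la$ this is an initially empty star-shaped network with arbitrary capacity and holding times.
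\item The routes $\{1\}$ and $\{2,3\}$ describe alternative routing in the spirit of~\cite{GHK}, with simultaneous release of the two links.
\end{enumerate}

\medskip
From now on, we measure time so that \emph{the $s$-marginal of $\mu$ is the Lebesgue measure on $[0,\TF]$}. This is no restriction. Indeed, put $F(u)=\mu(s\le u)$, attach an independent uniform variable $\zeta\in(0,1)$ to each request and replace $(s,t)$ by
$$s^\circ=F(s-)+\zeta\,(F(s)-F(s-)),\qquad t^\circ=F(t),$$
keeping the old type as a part of $x$. Then $s^\circ$ is uniform on $[0,\mu(Z)]$. Almost surely $s^\circ<t^\circ$, since equality forces $s^\circ$ to be one of the countably many values that $F$ takes on an interval. If $\zeta$ is used to break ties, then almost surely every request meets the same active transmitters as before.

\subsection{The general case}
The rate function is most transparent if every relay remembers the transmitters that it has accepted. Let $H=\bigsqcup_{n\ge0}Z^n$ be the space of finite lists of types. The \emph{state} of a relay is $\om=(y,\eta)\in\Omega=W\times H$, and $\om z$ denotes the state obtained by appending $z$ to $\eta$. An entry $(s',t',x')$ of a list is active at time $u$ if $s'<u\le t'$. We identify $W$ with the set of states with empty list. The \emph{record} of a request is
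$$v=(z,\om_1,\dots,\om_m)=(z,\by,\bh)\in V=Z\times\Omega^m,$$
where $\om_i=(y_i,\eta_i)$ is the state of the $i$-th probed relay just before time $s$. The policy is a function $\pi(v)$ that depends only on $z$ and on the entries of $\bh$ active at time $s$. Let $J^\la$ be $\la^{-1}$ times the sum of the Dirac measures at the records of all requests. Then $\Gamma^\la=\gamma(J^\la)$, where
$$\gamma(J)=J(\{v:\,z\in\cdot\,,\ \pi(v)=\emptyset\}).$$

Write $\cM(V)$ for the finite measures on $V$. For $J\in\cM(V)$ and $u\in[0,\TF]$, define the signed measure
\begin{equation}\label{rhoEq}
\rho^J_u=\muR+\int\one\{s<u\}\sum_{i\in\pi(v)}(\de_{\om_iz}-\de_{\om_i})\,J(\d v)
\end{equation}
on $\Omega$. Its $W$-marginal is $\muR$. We call $J$ a \emph{flow} if $\rho^J_u\ge0$ for all $u$. In that case, relays with state distribution $\rho^J$ would typically produce the records
$$N_J(\d v)=k(z,\by)\,\mu(\d z)\,\rho^J_s(\d\om_1)\cdots\rho^J_s(\d\om_m).$$
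The $(z,\by)$-marginal of $N_J$ is always $\bar\mu=k\cdot(\mu\otimes\muR^{\otimes m})$. With $\chi(g)=g\log g-g+1$, the relative entropy is $h(J|N)=\int\chi(\d J/\d N)\,\d N$ if $J\ll N$, and $h(J|N)=\infty$ otherwise. We put
$$\cI(J)=h(J|N_J)\quad\text{if $J$ is a flow},\qquad \cI(J)=\infty\quad\text{otherwise}.$$

The $\tau$-topology on $\cM(Z)$ is generated by the integrals of bounded measurable functions. All LDPs have speed $\la$ and refer to the $\sigma$-algebra generated by the integrals that define the topology. The following is our main result.

\begin{theorem}\label{mainThm}
For every non-idling policy, $\{\Gamma^\la\}_\la$ satisfies the LDP in the $\tau$-topology with good rate function $I(\gamma)=\inf\{\cI(J):\,\gamma(J)=\gamma\}$.
\end{theorem}

By example (1), this contains the LDPs of~\cite[Theorems 1.1 and 1.2]{HJ}, with a different expression for the rate function. We deduce it from an LDP for the full records. Let $\cT$ be the space of functions
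$$f(v)=\sum_{a}\phi_a(\by)\one_{S_a}(z,\bh),$$
where $(S_a)$ is a finite measurable partition of $Z\times H^m$ and the $\phi_a$ are continuous. We equip $\cM(V)$ with the topology generated by the maps $J\mapsto J(f)=\int f\,\d J$, $f\in\cT$.

\begin{theorem}\label{flowThm}
For every non-idling policy, $\{J^\la\}_\la$ satisfies the LDP in $\cM(V)$ with good rate function $\cI$. Moreover, $\cI$ has exactly one zero.
\end{theorem}

The hypothesis on the policy cannot be omitted.

\begin{proposition}\label{counterProp}
There is a network with $m=2$, $c=1$, a kernel $k_\la=k$ that is continuous in $\by$, and a policy that is not non-idling, for which $\{\Gamma^\la\}_\la$ satisfies no LDP in the $\tau$-topology.
\end{proposition}

\subsection{The single-relay case}
For $m=1$ the variational problem in Theorem~\ref{mainThm} has an explicit dual. Put $\mu_y=k(\cdot,y)\mu$ and let $\E_y$ refer to one isolated relay whose requests form a Poisson point process with intensity $\mu_y$. For bounded measurable $f$ on $Z$, let
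$$\Lambda_y(f)=\log\E_y\exp\Big(\sum_{z\text{ frustrated}}f(z)\Big).$$

\begin{corollary}\label{singleCor}
Let $m=1$ and let the policy be non-idling. Then $I$ is convex and
$$I(\gamma)=\sup_f\Big\{\gamma(f)-\int\Lambda_y(f)\,\muR(\d y)\Big\}.$$
If also $c=1$, as in~\cite{HJ}, then $\Lambda_y(f)=\log U(0)-\mu_y(Z)$, where $U$ is the unique bounded solution of
\begin{equation}\label{voltEq}
U(u)=1+\int\one\{s>u\}\exp\Big(\int\one\{s<s'\le t\}e^{f(z')}\mu_y(\d z')\Big)U(t)\,\mu_y(\d z).
\end{equation}
\end{corollary}

\subsection{Organization of the manuscript}
Section~\ref{outlineSec} reduces Theorems~\ref{mainThm} and~\ref{flowThm} to four propositions, which are established in Section~\ref{suppSec}. Proposition~\ref{counterProp} and Corollary~\ref{singleCor} are proved in Section~\ref{lastSec}.

\section{Outline of proof for Theorems~\ref{mainThm} and~\ref{flowThm}}\label{outlineSec}
The overall scheme is classical, see~\cite{KOV}, and~\cite{Kr,PR} for LDPs of fluxes. Exponential martingales give the upper bound, a change of measure gives the lower bound at regular flows, and general flows are approximated by regular ones. The new part is the approximation, in Propositions~\ref{satProp} and~\ref{approxProp}. Only there do we use that the policy is non-idling.

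To have compactness at our disposal, we embed $\cM(V)$ into the space $\cP$ of positive linear functionals on $\cT$, with the topology of pointwise convergence. By Tychonoff's theorem, the sets $\{J\in\cP:\,J(1)\le M\}$ are compact. We put $\cI=\infty$ on $\cP\setminus\cM(V)$. Neighborhoods are always open and defined by finitely many functions from $\cT$. We write $\|\cdot\|$ for the total variation norm, so that $\|J\|=J(1)$ for $J\in\cM(V)$.

\begin{proposition}\label{upperProp}
Let $J\in\cP$ and $M<\cI(J)$. Then $J$ has a neighborhood $O$ such that
$$\limsup_{\la\uparrow\infty}\la^{-1}\log\P(J^\la\in O)\le-M.$$
\end{proposition}

A flow $J$ is \emph{regular} if $J\le KN_J$ for some $K<\infty$.

\begin{proposition}\label{lowerProp}
There is exactly one flow $J^*$ with $J^*=N_{J^*}$. Moreover, if $J$ is a regular flow and $O$ is a neighborhood of $J$, then
\begin{equation}\label{lowerEq}
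\liminf_{\la\uparrow\infty}\la^{-1}\log\P(J^\la\in O)\ge-\cI(J).
\end{equation}
\end{proposition}

To regularize a flow, we delete the requests at which its density is large. This lowers the load of some relays, so that later transmitters may choose other routes, and the effect can cascade through the network. We stop the cascade by letting each affected transmitter probe saturated relays outside its original route. A non-idling policy then has no choice but to repeat its original decision.

The saturated relays are taken from a small admixture of the typical flow $J^*$. Mixing with the typical trajectory is a known device in finite dimensions~\cite{DNW,DRW}. Here, however, the density of saturated relays has no uniform lower bound and can vanish on parts of space-time. What we show is that it is rarely small where it is needed. Write $\rho^*=\rho^{J^*}$ and choose a jointly measurable disintegration $\rho^*_u(\d y,\d\eta)=\muR(\d y)\rho^*_u(\d\eta|y)$, valid for almost all $u$. Let $\bar A(z)$ be the union of the routes in $\cA(z)$ and put
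$$\sigma(z,\by)=\prod_{i\in\bar A(z)}\rho^*_s\big(\{\eta:\,\text{the load of $\eta$ at time $s$ is at least }r_i(z)\}\,\big|\,y_i\big).$$

\begin{proposition}\label{satProp}
There are $\alpha>0$ and $C<\infty$ such that, for all $L\ge1$,
$$\int\one\{t-s>1/L\}\,\sigma^{-\alpha}\,\d\bar\mu\le CL.$$
\end{proposition}

Roughly speaking, protecting a transmitter of duration at least $1/L$ thus has an entropic price of order $\log L$. Shorter transmitters are deleted. They affect only a fraction $O(1/L)$ of the typical requests, and hence a fraction $o(1/\log L)$ of the requests of a flow with finite entropy. This is why no assumption on the durations is needed in the next result.

\begin{proposition}\label{approxProp}
If $\cI(J)<\infty$, then there are regular flows $J_n$ such that $\|J_n-J\|\to0$ and $\limsup_n\cI(J_n)\le\cI(J)$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{mainThm} and~\ref{flowThm}]
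By Propositions~\ref{lowerProp} and~\ref{approxProp}, the lower bound~\eqref{lowerEq} holds for every $J\in\cP$. By Proposition~\ref{upperProp} and a finite covering, the upper bound holds for compact sets. It extends to closed sets because $\la J^\la(1)$ is a Poisson variable with mean $O(\la)$.

If $M<\cI(J)$ and $O$ is as in Proposition~\ref{upperProp}, then~\eqref{lowerEq} gives $\cI\ge M$ on $O$. Hence $\cI$ is lower semicontinuous on $\cP$. Since $g\le\chi(g)+e-1$, we have $J(1)\le\cI(J)+(e-1)\|\bar\mu\|$, so the level sets are compact. They are contained in $\cM(V)$, and $J^\la\in\cM(V)$. Therefore the LDP holds in $\cM(V)$. The only zero of $\cI$ is $J^*$, which proves Theorem~\ref{flowThm}.

As $\pi$ does not depend on $\by$, the map $\gamma$ is continuous from $\cM(V)$ to $\cM(Z)$ with the $\tau$-topology. Theorem~\ref{mainThm} follows from the contraction principle.
\end{proof}

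\section{Proofs of supporting results for Theorems~\ref{mainThm} and~\ref{flowThm}}\label{suppSec}
Section~\ref{auxSec} collects three lemmas. The remaining four subsections prove Propositions~\ref{upperProp}--\ref{approxProp} in turn. The letter $C$ denotes finite constants that may change from line to line.

\subsection{Auxiliary results}\label{auxSec}
Let $\cT_0\subset\cT$ consist of the functions for which the sets $S_a$ can be chosen as products of $m+1$ measurable sets. The class $\cT_0$ is an algebra and is stable under composition with continuous functions. For any $\nu\in\cM(V)$, every bounded measurable function is an $L^1(\nu)$-limit of functions in $\cT_0$ with the same bounds. Hence the usual variational formula for the entropy gives
\begin{equation}\label{varEq}
h(J|N)=\sup_{f\in\cT_0}\{J(f)-N(e^f-1)\}.
\end{equation}
We also use that $h$ is jointly convex and does not increase when both measures are pushed forward by the same map.

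Let $\om^\la_j(u)$ be the state of relay $j$ just before time $u$, and put $\rho^\la_u=\la^{-1}\sum_j\de_{\om_j^\la(u)}$. The point process $\la J^\la$ has compensator $\la N^\la$, where
$$N^\la(f)=\la^{-m}\sum_{\bj}\int k_\la(z,Y_{j_1},\dots,Y_{j_m})f(z,\om^\la_{j_1}(s),\dots,\om^\la_{j_m}(s))\,\mu(\d z).$$
For $f\in\cT_0$ the integrand is bounded and predictable, so that
\begin{equation}\label{martEq}
\cE^\la_f=\exp\big(\la J^\la(f)-\la N^\la(e^f-1)\big)\qquad\text{satisfies}\qquad\E\,\cE_f^\la=1.
\end{equation}

The first lemma says that $J^\la$ avoids small sets. It is the reason why the policy only needs to be measurable. Consider the finite measure $\mathfrak m=\mu\otimes(\sum_{n\ge0}\mu^{\otimes n}/n!)^{\otimes m}$ on $Z\times H^m$.

\begin{lemma}\label{smallLem}
For all $\e,M>0$ there is $\de>0$ such that every measurable $S\subset Z\times H^m$ with $\mathfrak m(S)\le\de$ satisfies
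$$\limsup_{\la\uparrow\infty}\la^{-1}\log\P(J^\la(\one_S)>\e)\le-M.$$
\end{lemma}
\begin{proof}
Call an event negligible if its probability is at most $e^{-M\la+o(\la)}$. We use the Chernoff bound $\P(\zeta\ge\e'\la)\le(e\de'/\e')^{\e'\la}$, valid if $\zeta$ is Poisson or a sum of independent indicators and $\E\zeta\le\de'\la$.

Enlarge the request process to a Poisson point process in which $k_\la$ is replaced by $k_\infty$. The added points take no part in the dynamics. Given the number of points, their types and tuples are all independent, the types have law $\mu/\mu(Z)$ and the tuples are uniform. Choose $M'$ such that having more than $M'\la$ points is negligible, and work on the complementary event.

A relay is \emph{crowded} if it is listed by more than $D$ points. There are at most $mM'\la/D$ crowded relays. For a fixed set of at most this many relays, the number of points that list one of them is Poisson with mean at most $CM'\la/D$. By a union bound over the $2^{n_\la}$ sets of relays, we can fix $D$ so large that, outside a negligible event, at most $\e\la/3$ points list a crowded relay. We call the other points \emph{ordinary}.

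A point is \emph{repeated} if it shares at least two relays with a single earlier point. If the tuples are revealed in the order of the start times, then each point is repeated with conditional probability $O(1/\la)$. The number of repeated points is therefore dominated by a binomial variable with bounded mean. Outside a negligible event, it is at most $\e\la/3$.

Now condition on the number of points and on their tuples, but not on the types. For an ordinary point $p$, let $\mathcal N_p$ be the set of points that share a relay with $p$, including $p$. Let $E_p$ be the event that one can form $m$ lists from pairwise distinct points of $\mathcal N_p\setminus\{p\}$ such that the type of $p$ together with these lists of types lies in $S$. If an ordinary, non-repeated request $p$ contributes to $J^\la(\one_S)$, then $E_p$ occurs. Since $|\mathcal N_p|\le mD$, the conditional probability of $E_p$ is at most $C_D\mathfrak m(S)$, where $C_D$ depends only on $D$, $m$ and $\mu(Z)$.

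Every point belongs to at most $mD$ of the sets $\mathcal N_p$, because the shared relay is not crowded. Hence the ordinary points can be split into $(mD)^2$ classes within which the sets $\mathcal N_p$ are disjoint. Within a class the events $E_p$ are independent, and the expected number that occur is at most $C_D\de M'\la$. For small $\de$, the Chernoff bound shows that it is negligible for more than $\e\la/3$ of the events $E_p$ to occur.
\end{proof}

The second lemma shows that $N^\la$ is asymptotically a continuous function of $J^\la$.

\begin{lemma}\label{contLem}
Let $J\in\cM(V)$ have an $s$-marginal without atoms, and let $\e>0$.
\begin{enumerate}
\item Let $\psi(y,\eta)=\phi(y)\one_S(\eta)$ with $\phi$ continuous and $S\subset H$ measurable. Then $J$ has a neighborhood $O$ such that, for large $\la$, $J^\la\in O$ implies $\sup_u|\rho_u^\la(\psi)-\rho_u^J(\psi)|\le\e$.
\item Let $J$ be a flow and $f\in\cT_0$. Then $J$ has a neighborhood $O$ such that, for large $\la$, $J^\la\in O$ implies $|N^\la(f)-N_J(f)|\le\e$.
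\end{enumerate}
\end{lemma}
\begin{proof}
The function $\nabla\psi(v)=\sum_{i\in\pi(v)}(\psi(\om_iz)-\psi(\om_i))$ belongs to $\cT$, and
$$\rho^\la_u(\psi)-\rho^J_u(\psi)=(l_\la-\muR)(\psi)+(J^\la-J)(\one\{s<u\}\nabla\psi).$$
The first term tends to zero. Divide $[0,\TF]$ into finitely many intervals of $J$-mass less than $\de$. Define $O$ by requiring that these intervals have mass less than $\de$ and that the second term has modulus less than $\de$ at their endpoints. Then its modulus is at most $\de(1+2\sup|\nabla\psi|)$ for all $u$. This proves (1).

For (2), adding the tuples with a repeated index changes $N^\la(f)$ by $O(1/\la)$, so that
$$N^\la(f)=\int k_\la f\,\mu(\d z)\rho_s^\la(\d\om_1)\cdots\rho_s^\la(\d\om_m)+O(1/\la).$$
Choose $\tilde k\in\cT_0$, depending only on $(z,\by)$, with $\int|k-\tilde k|\,\d(\mu\otimes\muR^{\otimes m})<\de$. By (K), the extended continuous mapping theorem for fixed $z$ and dominated convergence, also $\int|k_\la-\tilde k|\,\d(\mu\otimes l_\la^{\otimes m})<\de$ for large $\la$. The $W$-marginals of $\rho^\la_s$ and $\rho^J_s$ are $l_\la$ and $\muR$. Hence replacing $k_\la$ and $k$ by $\tilde k$ causes an error of at most $2\de\sup|f|$. By the Stone--Weierstrass theorem, $\tilde kf$ is a uniform limit of linear combinations of functions $\one_{Z'}(z)\psi_1(\om_1)\cdots\psi_m(\om_m)$ with $\psi_i$ as in (1). For such functions the claim follows from (1).
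\end{proof}

The third lemma is a stability estimate for regular flows.

\begin{lemma}\label{stabLem}
Let $J=gN_J$ and $J'=g'N_{J'}$ be flows, where $0\le g,g'\le K$. Then
$$\|J-J'\|+\|N_J-N_{J'}\|\le C_K\int|g-g'|\,\d N_J,$$
where $C_K$ depends only on $K,m,k_\infty$ and $\TF$.
\end{lemma}
\begin{proof}
Put $\Delta(u)=|J-J'|(s<u)$. By~\eqref{rhoEq} we have $\|\rho^J_u-\rho^{J'}_u\|\le2m\Delta(u)$, and therefore
$$|N_J-N_{J'}|(s<u)\le2m^2k_\infty\int_0^u\Delta(s)\,\d s.$$
Since $\Delta(u)\le\int|g-g'|\,\d N_J+K|N_J-N_{J'}|(s<u)$, the claim follows from Gronwall's lemma.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition~\ref{upperProp}]
Suppose first that, for some $\e>0$, there are sets $S$ of arbitrarily small $\mathfrak m$-measure with $J(\one_S)>\e$. By Lemma~\ref{smallLem}, we can take $O=\{J':\,J'(\one_S)>\e\}$ for one of these sets.

Otherwise, $S\mapsto J(\one_S)$ is a countably additive measure $\nu\ll\mathfrak m$. For continuous $\phi$ on $W^m$, the set function $S\mapsto J(\phi\one_S)$ then has a $\nu$-density bounded by $\sup|\phi|$. Outside one null set, these densities are positive and linear in $\phi$ on a countable dense rational subspace of $C(W^m)$ containing $1$. By the Riesz representation theorem, they are given by a probability kernel from $Z\times H^m$ to $W^m$. Thus $J\in\cM(V)$, and its $s$-marginal has no atoms.

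If $J$ is not a flow, then $\rho_u^J(\psi)<0$ for some $u$ and some $\psi\ge0$ as in Lemma~\ref{contLem}~(1). Since $\rho^\la_u\ge0$, some neighborhood of $J$ has probability zero for large $\la$.

If $J$ is a flow, then~\eqref{varEq} gives $f\in\cT_0$ with $J(f)-N_J(e^f-1)>M$. By Lemma~\ref{contLem}~(2), there is a neighborhood $O$ such that $\cE^\la_f\ge e^{M\la}$ on $\{J^\la\in O\}$ for large $\la$. Now use~\eqref{martEq} and Markov's inequality.
\end{proof}

\subsection{The lower bound for regular flows}
\begin{proof}[Proof of Proposition~\ref{lowerProp}]
Fix $f\in\cT_0$ and define the probability measure $\Q=\cE_f^\la\,\P$. Call a flow $J$ a \emph{solution} if $J=e^fN_J$. By Lemma~\ref{stabLem} there is at most one solution. As in the proof of the G\"artner--Ellis theorem, we derive the law of large numbers under $\Q$ from the upper bound.

We claim that every $J\in\cP$ that is not a solution has a neighborhood $O$ with $\Q(J^\la\in O)\to0$. If $\cI(J)=\infty$, this follows from Proposition~\ref{upperProp} and the bound
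\begin{equation}\label{crudeEq}
\cE_f^\la\le\exp\big(C\la(1+J^\la(1))\big).
\end{equation}
If $\cI(J)<\infty$, put $F_f(J)=J(f)-N_J(e^f-1)$. By Lemma~\ref{contLem}~(2), for every $\e>0$,
\begin{equation}\label{densEq}
|\la^{-1}\log\cE^\la_f-F_f(J)|\le\e
\end{equation}
if $J^\la$ lies in a suitable neighborhood of $J$ and $\la$ is large. Since $\cI(J)-F_f(J)=h(J|e^fN_J)>0$, the claim follows again from Proposition~\ref{upperProp}.

By~\eqref{crudeEq} and the Poisson tails of $\la J^\la(1)$, we have $\Q(J^\la(1)>M)\to0$ for large $M$. The set $\{J\in\cP:\,J(1)\le M\}$ is compact and $\Q$ has mass one. Hence the claim shows that a solution $J^f$ exists, and that $\Q(J^\la\in O)\to1$ for each of its neighborhoods $O$. As $F_f(J^f)=\cI(J^f)$, the estimate~\eqref{densEq}, which also holds at $J^f$, yields~\eqref{lowerEq} for $J=J^f$. The choice $f=0$ gives $J^*$.

Now let $J=gN_J$ be any regular flow, with $g\le K$. Choose $g_n\in\cT_0$ with $0\le g_n\le K$ and $g_n\to g$ in $L^1(N_J)$, and put $f_n=\log(g_n+1/n)$. By Lemma~\ref{stabLem}, $J^{f_n}\to J$ and $N_{J^{f_n}}\to N_J$ in total variation. Consequently,
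$$\cI(J^{f_n})=\int\chi(e^{f_n})\,\d N_{J^{f_n}}\longrightarrow\int\chi(g)\,\d N_J=\cI(J).$$
Every neighborhood of $J$ contains $J^{f_n}$ for large $n$, so~\eqref{lowerEq} holds for $J$.
\end{proof}

\subsection{Saturated relays in the typical flow}
The idea is that transmitters create the saturation that they need. As long as they find an available route, they increase the load of one of the relays that they probe.

\begin{proof}[Proof of Proposition~\ref{satProp}]
Let $E\subset\Omega$ be measurable. Since $J^*=N_{J^*}$, the negative terms in~\eqref{rhoEq} decrease $\rho^*_u(E)$ at a rate of at most $mk_\infty\rho^*_u(E)$. Differentiating $e^{mk_\infty u}\rho_u^*(E)$ therefore gives, with $\theta=e^{-mk_\infty\TF}$,
\begin{equation}\label{gainEq}
\rho^*_u(E)\ge\theta\Big(\muR(E)+\int\one\{s<u\}\sum_{i\in\pi(v)}\one_E(\om_iz)\,N_{J^*}(\d v)\Big).
\end{equation}

Call a type \emph{long} if $t-s>1/L$. Divide time into slots $[n/L,(n+1)/L)$, $n\ge0$, and let $\underline u$ be the left endpoint of the slot containing $u$. Let $H(q,u)$ be the set of lists of total demand $q$ whose entries are all long and start in $[\underline u,u)$. Such lists have load exactly $q$ at time $u$. Put
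$$P(u,y,q)=\rho_u^*(H(q,u)\,|\,y).$$
The set $H(0,u)$ consists of the empty list, so~\eqref{gainEq} gives $P(u,y,0)\ge\theta$ for almost all $(u,y)$. Fix $\de\in(0,1]$ and define a decreasing sequence by
$$p_0=\theta,\qquad p_{j+1}=\de\theta p_j^m/m.$$

\emph{Step 1: Exceptional sets.} Given $(z,\by)$, form a random record $v$ by drawing the lists $\eta_i$ independently from $\rho_s^*(\cdot|y_i)$. This is the conditional law of $v$ under $N_{J^*}$. For $0\le j\le2cm$, $i\in[m]$ and $1\le q\le2c$, let $\cB(j,i,q)$ be the set of $(z,\by)$ such that $z$ is long, $P(s,y_i,q)<p_{j+1}$, and the event
$$\{i\in\pi(v),\ \eta_i\in H(q-b(z),s)\}$$
has probability at least $p_j^m/m$. We claim that
\begin{equation}\label{badEq}
\bar\mu(\cB(j,i,q))\le\de(L\TF+1).
\end{equation}
Restrict $\bar\mu$ to $\cB(j,i,q)$, and let $\phi(s,y)$ be the density of its $(s,y_i)$-marginal with respect to $\d s\,\muR(\d y)$. If $z$ is long, $s\in[\underline u,u)$ and $\eta_i\in H(q-b(z),s)$, then appending $z$ to $\eta_i$ gives a list in $H(q,u)$. Hence~\eqref{gainEq}, applied to $E=W'\times H(q,u)$ for all measurable $W'\subset W$, yields
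$$P(u,y,q)\ge\frac{\theta p_j^m}{m}\int_{\underline u}^u\phi(s,y)\,\d s$$
for almost all $(u,y)$. Almost everywhere on $\{\phi>0\}$ the left-hand side is less than $p_{j+1}$, so that the integral is less than $\de$. Thus, for almost every $y$, the integral of $\phi(\cdot,y)$ over any slot is at most $\de$. This proves~\eqref{badEq}.

\emph{Step 2: Outside the exceptional sets, $\sigma\ge p_{2cm}^m$.} Let $z$ be long and suppose that $P(s,y_i,0)\ge\theta$ for all $i$. Put
$$a_i^j=\max\{0\le q\le2c:\,P(s,y_i,q)\ge p_j\}.$$
These integers are non-decreasing in $j$, and their sum over $i$ is at most $2cm$. Hence there is $j\le2cm$ with $a_i^{j+1}=a_i^j$ for all $i$. Fix this $j$ and put $F=\{i:\,a_i^j\ge r_i(z)\}$. If $\bar A(z)\subset F$, then $\sigma(z,\by)\ge p_j^m\ge p_{2cm}^m$.

Otherwise, choose a route $A\not\subset F$. Put $q_i=0$ for $i\in A\cap F$ and $q_i=a_i^j$ for all other $i$. With probability at least $p_j^m$, we have $\eta_i\in H(q_i,s)$ for all $i$. On this event $A$ is available, so the policy returns an available route $\pi(v)$. The indices in $F\setminus A$ are saturated. If $\pi(v)$ were contained in $F$, it would therefore be contained in $A\cap F$. This is a proper subset of $A$, and no route contains another. Thus $\pi(v)$ contains an index outside $F$.

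Consequently, there is $i\notin F$ such that the event $\{i\in\pi(v),\ \eta_i\in H(a_i^j,s)\}$ has probability at least $p_j^m/m$. The number $q=a_i^j+b(z)$ satisfies $a_i^{j+1}<q\le2c$, so that $P(s,y_i,q)<p_{j+1}$. In other words, $(z,\by)\in\cB(j,i,q)$.

\emph{Step 3: Conclusion.} We have $p_{2cm}^m=c_0\de^\beta$, where $c_0>0$ and $\beta\ge1$ do not depend on $L$ or $\de$. By Steps 1 and 2,
$$\bar\mu(t-s>1/L,\ \sigma<c_0\de^\beta)\le CL\de\qquad\text{for all }\de\in(0,1].$$
Integrating this tail bound proves the proposition with $\alpha=1/(2\beta)$.
\end{proof}

\subsection{Approximation by regular flows}
\begin{proof}[Proof of Proposition~\ref{approxProp}]
Write $\rho=\rho^J$ and $g=\d J/\d N_J$. Fix $K,L\ge1$ and $\e\in(0,1/2]$. As before, a type is long if $t-s>1/L$. Otherwise it is \emph{short}. Put
$$V_L=\{v:\,z\text{ is long}\},\qquad G=\{v\in V_L:\,g(v)\le K,\ \sigma(z,\by)\ge1/K\}.$$
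We construct a regular flow $\hat J$ that retains the requests in $G$, and then let $K\uparrow\infty$, $L\uparrow\infty$ and $\e\downarrow0$, in this order. In this proof, $C$ may depend on $J$ but not on $K$, $L$ or $\e$.

\emph{Step 1: Thinning the lists.} Define finite measures on $\Omega$ by
$$R=\int_V\sum_{i\in\pi(v)}\de_{\om_iz}\,J(\d v),\qquad R_G=\int_G\sum_{i\in\pi(v)}\de_{\om_iz}\,J(\d v),$$
and let $a:\Omega\to[0,1]$ be a version of $\d R_G/\d R$. To \emph{thin} a state $(y,z_1,\dots,z_n)$, keep the entry $z_j$ with probability $a(y,z_1,\dots,z_j)$ and delete it otherwise, independently over $j$. Let $T$ be the resulting Markov kernel on $\Omega$. For bounded measurable $\psi$,
$$T\psi(\om z)-T\psi(\om)=a(\om z)\int(\psi(\om'z)-\psi(\om'))\,T(\om,\d\om').$$
Both the integral and the start time of $z$ are functions of $\om z$. Hence, testing~\eqref{rhoEq} against $T\psi$ and using $aR=R_G$ gives
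\begin{equation}\label{thinEq}
(\rho_uT)(\psi)=\muR(\psi)+\int_G\one\{s<u\}\sum_{i\in\pi(v)}\int(\psi(\om'z)-\psi(\om'))\,T(\om_i,\d\om')\,J(\d v).
\end{equation}

\emph{Step 2: The new flow.} Let $\mathsf M$ be the following measure on quadruples $(v,\xi,B,\bh^*)$. The record $v$ is distributed according to $N_J$. Given $v$, we draw independently
\begin{enumerate}
\item the outcome $\xi$ of independent thinnings of $\om_1,\dots,\om_m$, that is, the set of deleted entries,
\item a set $B\subset[m]$ that contains each index independently with probability $\e$, and
\item independent lists $\eta_i^*$ with laws $\rho^*_s(\cdot|y_i)$, $i\in[m]$.
\end{enumerate}
Let $\Psi=\Psi(v,\xi,B,\bh^*)\in V$ be the record with the same $z$ and $\by$ as $v$, whose $i$-th list is $\eta_i^*$ for $i\in B$ and the thinned list for $i\notin B$. Since $\rho_s$ and $\rho^*_s$ have the same $W$-marginal,
\begin{equation}\label{imageEq}
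\mathsf M\circ\Psi^{-1}=k(z,\by)\,\mu(\d z)\big((1-\e)\rho_sT+\e\rho_s^*\big)^{\otimes m}.
\end{equation}

Call $(v,\xi)$ \emph{intact} if $\xi$ deletes no entry that is active at time $s$, and \emph{damaged} otherwise. Define an event $\mathsf E$ as follows. In the intact case, it requires $B=\emptyset$. In the damaged case, it requires that $B=\bar A(z)\setminus\pi(v)$ and that $\eta_i^*$ has load at least $r_i(z)$ at time $s$ for all $i\in B$. The conditional probability $w$ of $\mathsf E$ given $(v,\xi)$ satisfies
\begin{equation}\label{wEq}
w=(1-\e)^m\ \text{ in the intact case},\qquad w\ge\e^m\sigma(z,\by)\ \text{ in both cases}.
\end{equation}

On $\mathsf E$ we have $B\cap\pi(v)=\emptyset$ and
\begin{equation}\label{sameEq}
\pi(\Psi)=\pi(v).
\end{equation}
In the intact case,~\eqref{sameEq} holds because the policy sees the same active entries. In the damaged case, no route other than $\pi(v)$ is contained in $\pi(v)$. Every such route therefore meets $B$ and is unavailable in $\Psi$. If $\pi(v)=\emptyset$, this gives~\eqref{sameEq}. If $\pi(v)$ is a route, then it is still available in $\Psi$, because thinning does not increase loads. A non-idling policy must return it.

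Now put
$$\tilde g=g\,\one_G\one_{\mathsf E}/w,\qquad J'=(\tilde g\,\mathsf M)\circ\Psi^{-1},\qquad\hat J=(1-\e)J'+\e J^*.$$
Under $\tilde g\,\mathsf M$, the record $v$ is distributed according to $\one_GJ$, and $\xi$ has its original conditional law. Hence~\eqref{thinEq} and~\eqref{sameEq} show that $\rho^{J'}_u=\rho_uT$. It follows that $\rho^{\hat J}_u=(1-\e)\rho_uT+\e\rho_u^*$. So $\hat J$ is a flow, and $N_{\hat J}$ is the measure in~\eqref{imageEq}. By~\eqref{wEq} we have $\tilde g\le K^2\e^{-m}$, and thus $J'\le K^2\e^{-m}N_{\hat J}$. Moreover, $J^*=N_{J^*}\le\e^{-m}N_{\hat J}$. Therefore $\hat J$ is regular.

\emph{Step 3: Distance and entropy.} Let $p_{\rm all}(v)$, $p_{\rm long}(v)$ and $p_{\rm act}(v)$ be the conditional probabilities that $\xi$ deletes, respectively, some entry, some long entry, and some entry active at time $s$. If nothing is deleted, then $\Psi=v$ on $\mathsf E$. Hence
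\begin{equation}\label{tvEq}
\|\hat J-J\|\le J(G^c)+2\int p_{\rm all}\,\d J+\e(\|J\|+\|\bar\mu\|).
\end{equation}
Since entropy does not increase under $\Psi$,
\begin{align*}
h(J'|N_{\hat J})&\le\int\chi(\tilde g)\,\d\mathsf M=\int_G\chi(g)\,\d N_J+N_J(G^c)+\int\tilde g\log\frac1w\,\d\mathsf M.
\end{align*}
The measures $J^*$ and $N_{\hat J}$ both have mass $\|\bar\mu\|$, so $h(J^*|N_{\hat J})\le m\|\bar\mu\|\log(1/\e)$. By convexity and~\eqref{wEq},
\begin{equation}\label{entEq}
\cI(\hat J)\le\cI(J)+N_J(G^c)+C\e\log\frac1\e+\int_{V_L}p_{\rm act}\log\frac1{\e^m\sigma}\,\d J.
\end{equation}

\emph{Step 4: Few records are affected.} For measurable $\phi:\Omega\to[0,1]$ put
$$\Phi(y,z_1,\dots,z_n)=1\wedge\sum_{j=1}^n\phi(y,z_1,\dots,z_j).$$
This function vanishes on empty lists and satisfies $\Phi(\om z)-\Phi(\om)\le\phi(\om z)$. By~\eqref{rhoEq},
\begin{equation}\label{prefixEq}
\rho_u(\Phi)\le R(\phi)\qquad\text{for all }u.
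\end{equation}
Apply this with $\phi=1-a$, and with $\phi$ equal to $1-a$ times the indicator that the last entry is long. A union bound over the entries of the $m$ lists gives
\begin{equation}\label{delEq}
\int p_{\rm all}\,\d N_J\le CJ(G^c),\qquad\int p_{\rm long}\,\d N_J\le CJ(V_L\setminus G).
\end{equation}
Next, let $D_L$ be the set of records in which some list has a short entry that is active at time $s$. Then $p_{\rm act}\le p_{\rm long}+\one_{D_L}$. Let $\phi_u$ be the indicator that the last entry of a state is short and active at time $u$. A short entry is active for a time of at most $1/L$, so~\eqref{prefixEq} yields
\begin{equation}\label{shortEq}
N_J(D_L)\le mk_\infty\int_0^{\TF}R(\phi_u)\,\d u\le mk_\infty\|R\|/L\le C/L.
\end{equation}

\emph{Step 5: Passing to the limit.} By Proposition~\ref{satProp}, $\sigma>0$ holds $N_J$-almost everywhere. Hence, up to null sets, $G\uparrow V_L$ as $K\uparrow\infty$, and $V_L\uparrow V$ as $L\uparrow\infty$. So $J(G^c)$ and $N_J(G^c)$ vanish in the iterated limit. By~\eqref{delEq}, $p_{\rm all}\le1$ and $J\ll N_J$, the same is true of $\int p_{\rm all}\,\d J$.

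It remains to treat the last term in~\eqref{entEq}. Apply Young's inequality $g\ell\le\chi(g)+e^\ell$ with $\ell=\frac\alpha3\log\frac1{\e^m\sigma}$, followed by H\"older's inequality and Proposition~\ref{satProp}. For every measurable $V'\subset V_L$, this gives
\begin{equation}\label{youngEq}
\frac\alpha3\int_{V'}\log\frac1{\e^m\sigma}\,\d J\le\int_{V'}\chi(g)\,\d N_J+\e^{-m\alpha/3}(CL)^{1/3}N_J(V')^{2/3}.
\end{equation}
The choice $V'=V_L$ shows that $\log\frac1{\e^m\sigma}$ is $J$-integrable on $V_L$. For fixed $L$, the estimate~\eqref{delEq} implies that $p_{\rm long}\to0$ in $J$-measure as $K\uparrow\infty$. By dominated convergence,
$$\limsup_{K\uparrow\infty}\int_{V_L}p_{\rm act}\log\frac1{\e^m\sigma}\,\d J\le\int_{V_L\cap D_L}\log\frac1{\e^m\sigma}\,\d J.$$
Now take $V'=V_L\cap D_L$ in~\eqref{youngEq} and use~\eqref{shortEq}. As $L\uparrow\infty$, the first term on the right-hand side vanishes because $\chi(g)$ is $N_J$-integrable. For fixed $\e$, the second is $O(L^{-1/3})$. Finally, letting $\e\downarrow0$ in~\eqref{tvEq} and~\eqref{entEq} completes the proof.
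\end{proof}

\section{Proofs of Proposition~\ref{counterProp} and Corollary~\ref{singleCor}}\label{lastSec}

\subsection{A policy without an LDP}
The mechanism is autocatalysis started by a single particle, as discussed in the introduction of~\cite{AAPR}.

\begin{proof}[Proof of Proposition~\ref{counterProp}]
Let $W=[0,2]$ and $n=\lfloor\la\rfloor$. Place the relays at $1/n,2/n,\dots,1$, but for odd $n$ move the last one to the point $2$. Then $\muR$ is uniform on $[0,1]$. Let $m=2$, $c=1$, and let $\{2\}$ be the only route. All transmissions end at $\TF=2$, and there are two classes of transmitters, which we describe before the time normalization.
\begin{enumerate}
\item Class 0 has intensity $\d s$ on $[0,1)$ and kernel $(y_1-1)^+$. It takes the route whenever it is available.
\item Class 1 has intensity $8\,\d s$ on $[1,2)$ and kernel $1$. It takes the route if and only if it is available and the first probed relay is busy.
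\end{enumerate}
Suppose that an LDP holds with some rate function $I$, and consider $\la=n$.

For even $n$ there is no request of class 0, so nobody is ever served. Hence $n\Gamma^n(Z)$ is Poisson with mean $8(n-1)$, and $n^{-1}\log\P(\Gamma^n(Z)<\e)\to-8\chi(\e/8)$ for $0<\e<8$. The lower bound for these open sets gives $I(0)\ge8$.

For odd $n$, with probability bounded away from zero there is exactly one request of class 0, and it is served. When $j$ relays are busy, a request of class 1 is served for $j(n-j)$ of the ordered pairs of relays. Put $q=\lfloor n/2\rfloor$. The conditional probability that there are exactly $q$ requests of class 1 and that all of them are served equals
$$e^{-8(n-1)}\frac{(8/n)^q}{q!}\prod_{j=1}^qj(n-j)\ge e^{-8(n-1)}4^q.$$
The upper bound for the closed set $\{0\}$ gives $I(0)\le8-\log2$, a contradiction.
\end{proof}

\subsection{Identification of the rate function for a single relay}
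\begin{proof}[Proof of Corollary~\ref{singleCor}]
For $m=1$ the map $J\mapsto N_J$ is affine on the convex set of flows. Hence $\cI$ and $I$ are convex. Since $\la\Gamma^\la(Z)$ is dominated by a Poisson variable with mean $O(\la)$, Varadhan's lemma~\cite[Theorem 4.3.1]{DZ} applies to $\Gamma^\la(f)$ and gives
$$\Lambda(f):=\lim_{\la\uparrow\infty}\la^{-1}\log\E e^{\la\Gamma^\la(f)}=\sup_\gamma\{\gamma(f)-I(\gamma)\}.$$
As $I$ is convex and $\tau$-lower semicontinuous, it is the Legendre transform of $\Lambda$, see~\cite[Lemma 4.5.8]{DZ}.

The relays are independent. Thus $\la^{-1}\log\E e^{\la\Gamma^\la(f)}=\int\Lambda^\la_y(f)\,l_\la(\d y)$, where $\Lambda^\la_y$ is defined like $\Lambda_y$ with $k_\la$ in place of $k$. Expanding in the number of Poisson points shows that $\Lambda_y(f)$ is a bounded and $L^1(\mu)$-continuous function of the $[0,k_\infty]$-valued density $k(\cdot,y)$. By (K), for $\muR$-almost every $y$, we have $k_\la(\cdot,y')\to k(\cdot,y)$ in $L^1(\mu)$ as $\la\uparrow\infty$ and $y'\to y$. The extended continuous mapping theorem gives $\Lambda(f)=\int\Lambda_y(f)\,\muR(\d y)$.

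Finally, let $c=1$. Consider a relay that receives only the requests with $s>u$, and write its exponential moment $\E_y\exp(\sum_{z\text{ frustrated}}f(z))$ as $e^{-\mu_y(s>u)}U(u)$. The first request $z$, if there is one, is served. All requests starting in $(s,t]$ are frustrated, and after time $t$ the relay starts afresh. Conditioning on $z$ and using the Laplace functional of the Poisson point process on $(s,t]$ gives~\eqref{voltEq}. Because $t>s$, the $n$-th power of the integral operator in~\eqref{voltEq} has norm at most $C^n/n!$ on bounded functions. Hence the bounded solution is unique.
\end{proof}

\end{document}
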